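\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The semi-discrete AKNS system: Continuum limits\\ uniform in time and their sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

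\begin{abstract}
The continuum limit of the semi-discrete Ablowitz--Kaup--Newell--Segur (AKNS) hierarchy is shown to hold for solutions, uniformly for all times. We treat every flow of order $s\ge2$ under the nonlinear Schr\"odinger and modified Korteweg--de Vries reductions. The data are arbitrary Schwartz functions in the defocusing case and soliton-free ones in the focusing case. If $h$ is the lattice spacing, the largest $\ell^p$ error over all times is exactly of order $h^{1-2/p}$ for $2\le p\le\infty$, whatever the order of the flow. In $\ell^2$ the limit holds for $t=o(h^{-2})$ and fails at a time of order $h^{-2}$. Adding an explicit multiple of one higher flow gives a local integrable lattice whose error is $O(h^2)$ uniformly in space and time. The conserved densities also converge uniformly in space and time.
\end{abstract}

\section{Introduction}

An integrable lattice can resemble a continuous integrable equation in two senses. Its equations, Lax pairs and conservation laws may reduce to the continuous ones when they are expanded in the lattice spacing $h$. Its solutions may also stay close to the continuous solutions. The second property is harder to obtain, because a lattice changes the dispersion relation and small errors in frequency accumulate with time.

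The standard example is the Ablowitz--Ladik (AL) spectral problem \cite{AL}, which discretizes the AKNS spectral problem \cite{AKNS}. Zhang and Chen \cite{ZC} combined the AL flows into a semi-discrete AKNS (sdAKNS) hierarchy, whose $s$-th member tends formally to the $s$-th AKNS flow. Fu, Qiao, Sun and Zhang \cite{FQSZ} found its explicit Lax pairs, conserved densities and reductions, and showed that one scaling sends all of them to the continuous ones. These limits concern Taylor coefficients in $h$.

For solutions, Killip, Ouyang, Vi\c{s}an and Wu proved that the AL equation converges to the nonlinear Schr\"odinger (NLS) equation for $L^2$ data \cite{KOVW1}, and to the modified Korteweg--de Vries (mKdV) equation for $H^1$ data \cite{KOVW2}. Both results hold on bounded time intervals. For a non-integrable discrete NLS equation on the circle, Choi \cite{Choi} obtained error bounds that grow polynomially in time. Bounds uniform in time are known for time splitting methods in scattering regimes \cite{CS,Bal}, where the linear flow is computed exactly. The long-time asymptotics of the NLS and AL equations are known separately \cite{DZ03,Yam}, the latter at fixed spacing. We do not know of an earlier continuum limit for the AL flows that is uniform in time.

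The purpose of this paper is to prove such a limit for the whole hierarchy and to find its exact rate. Let $q$ solve the $s$-th flow of the NLS hierarchy, $s\ge2$, with soliton-free Schwartz data $q_0\neq0$. In the defocusing case all data are soliton-free. Let $Q_n$ solve the $s$-th sdAKNS flow with $Q_n(0)=hq_0(nh)$, and put
\begin{equation}\label{err}
\Delta_n(t)=h^{-1}Q_n(h^{-s}t)-q(nh,t),\qquad
\|\Delta\|_p=\Big(h\sum_n|\Delta_n|^p\Big)^{1/p},
\end{equation}
with $\|\Delta\|_\infty=\sup_n|\Delta_n|$. Our main results, Theorems \ref{thm:upper} and \ref{thm:sharp}, give for small $h$
\[
\|\Delta(t)\|_\infty\le C\min\big\{h^2(1+|t|)^{1/2},\,h\big\}\qquad\text{for all }t\in\R,
\]
\[
c\,h^{1-2/p}\le\sup_{t\in\R}\|\Delta(t)\|_p\le C\,h^{1-2/p},\qquad 2\le p\le\infty .
\]
They also give the optimal time scale in $\ell^2$, and a corrected lattice with $\sup_t\|\Delta(t)\|_\infty\le Ch^2$. We then show that the densities of \cite{FQSZ} converge uniformly along solutions, and that uniform convergence of solutions persists for data in $W^{1,1}\cap H^1$.

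We compare the two Riemann--Hilbert problems directly. Several tools are borrowed. The use of positivity of the jump matrix goes back to Zhou \cite{Zhou}, and the scalar conjugation in Sec.~\ref{sec:fact} is that of Deift and Zhou \cite{DZ93}. Estimating Hardy projections of oscillatory functions is the approach of \cite{DZ03,Var,Do}. Proposition \ref{prop:mod} is a form of backward error analysis. Convergence of discrete scattering transforms was studied, for other purposes, in \cite{ARZ}.

The paper is arranged as follows. Sec.~2 recalls the AKNS system and estimates its Riemann--Hilbert problem for a class of phases. Sec.~3 recalls the sdAKNS system and puts its inverse problem in a matching form. Sec.~4 contains the continuum limits. A lemma on oscillatory integrals is proved in the Appendix.

\section{The AKNS system}

We write $A\ls B$ for $A\le CB$. Constants may depend on $s$, on $q_0$ and on a decay order $N$, but never on $h,n,x,t$. A star denotes complex conjugation, $\jap\xi=(1+\xi^2)^{1/2}$ and $\sigma_3=\mathrm{diag}(1,-1)$. We fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$.

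\subsection{The hierarchy and conservation laws}

With $u=(q,r)^T$, the AKNS spectral problem and flows are
\[
\Phi_x=\mat{\eta}{q}{r}{-\eta}\Phi,\qquad
K_s=L^s\begin{pmatrix}q\\-r\end{pmatrix},\qquad
L=\sigma_3\partial_x-2\sigma_3u\,\partial_x^{-1}(r,q).
\]
We fix $s\ge2$ and $\eps=\pm1$, and consider the reduction
\begin{equation}\label{akns}
u_t=(-i)^{s-1}K_s,\qquad r=\eps q^* .
\end{equation}
The case $\eps=1$ is defocusing. For $s=2$ and $s=3$ the equations are
\[
q_t=-i(q_{xx}-2\eps|q|^2q),\qquad q_t=-q_{xxx}+6\eps|q|^2q_x .
\]
All the flows share the conserved densities $\rho^{(j)}=q\omega^{(j)}$, where
\begin{equation}\label{omega}
\omega^{(1)}=r,\qquad
\omega^{(j+1)}=-\omega^{(j)}_x-q\sum_{k=1}^{j-1}\omega^{(k)}\omega^{(j-k)} .
\end{equation}
The integrals of $\rho^{(1)}$ and $\rho^{(3)}$, with the Gagliardo--Nirenberg inequality, bound $\|q(t)\|_{H^1}$ uniformly in time.

\subsection{Scattering data and the Riemann--Hilbert problem}

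Put $2\eta=i\xi$ and $\Phi=e^{i\xi x\sigma_3/2}T$. Then
\[
T_x=WT,\qquad W=\mat{0}{qe^{-i\xi x}}{re^{i\xi x}}{0}.
\]
For the solution with $T(-\infty)=I$ we write
\[
\cT=T(+\infty)=\mat{a^*}{b}{\eps b^*}{a},\qquad \gamma=\frac ba .
\]
The function $a$ is analytic for $\operatorname{Im}\xi>0$ and tends to $1$ at infinity.

\begin{defn}
A potential $q_0\in L^1$ is \emph{soliton-free} if $a(\xi)\neq0$ for $\operatorname{Im}\xi\ge0$.
\end{defn}

This always holds for $\eps=1$. For $\eps=-1$ it holds, for instance, if $\cosh\|q_0\|_{L^1}<2$.

Let $P_\pm$ be the orthogonal projections of $L^2(\R)$ onto the Hardy spaces $\mathbb H^2_\pm$ of the upper and lower half-planes. The Cauchy integral $Cf(\xi)=\frac1{2\pi i}\int\frac{f(\zeta)}{\zeta-\xi}d\zeta$ has boundary values $C_\pm f=\pm P_\pm f$. Call a function $g$ \emph{admissible} if $\|g\|_{L^1\cap L^\infty}\ls1$ and $\kappa:=1-\eps|g|^2\gtrsim1$. For such $g$ consider the problem
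\begin{equation}\label{rhp}
m_+=m_-v[g],\qquad m_\pm-I\in\mathbb H^2_\pm,\qquad v[g]=\mat{1}{g}{-\eps g^*}{\kappa},
\end{equation}
and put
\[
\cN[g]=\frac1{2\pi}\int(m_+-m_-)\,d\xi=\lim_{y\to+\infty}y\,(m(iy)-I),\qquad \cQ[g]=\cN[g]_{12}.
\]
We use the following classical facts \cite{AKNS,BC,FT}. If $q_0$ is a soliton-free Schwartz function, then $b$ and $\gamma$ are Schwartz functions and $\gamma$ is admissible. Equation \eqref{akns} has a unique global Schwartz solution with this initial value, and
\begin{equation}\label{ist}
q(x,t)=\cQ[g],\qquad \eps\int_x^\infty|q(y,t)|^2dy=\cN[g]_{11},\qquad g=\gamma e^{i(x\xi+t\xi^s)} .
\end{equation}

\begin{lem}\label{lem:line}
Let $g$ and $g'$ be admissible.

\textup{(a)} For $F\in L^2$ the problem $D_+=D_-v[g]+F$, $D_\pm\in\mathbb H^2_\pm$, has a unique solution, and $\|D_\pm\|_{L^2}\ls\|F\|_{L^2}$. In particular \eqref{rhp} is uniquely solvable and $\|m_\pm-I\|_{L^2}\ls1$.

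\textup{(b)} If $\hat m_\pm-I\in\mathbb H^2_\pm$ and $F=\hat m_+-\hat m_-v[g]\in L^1\cap L^2$, then
\[
\Big|\frac1{2\pi}\int(\hat m_+-\hat m_-)\,d\xi-\cN[g]\Big|\ls\|F\|_{L^1\cap L^2}.
\]

\textup{(c)} $|\cN[g]-\cN[g']|\ls\|g-g'\|_{L^1\cap L^\infty}$.
\end{lem}

\begin{proof}
For $\eps=1$ the Hermitian part of $v$ is $\mathrm{diag}(1,\kappa)$. For $\eps=-1$ the matrix $v$ is Hermitian, with determinant $1$ and bounded positive trace. In both cases the Hermitian part is uniformly positive. The problem in (a) is $P_-(D_-v)=-P_-F$, so the Lax--Milgram lemma applies.

For (b), $D=\hat m-m$ solves the problem in (a), and $D_+-D_-=D_-(v-I)+F$. Integrate and use the Cauchy--Schwarz inequality. For (c), take for $\hat m$ the solution with datum $g'$, so that $F=\hat m_-(v[g']-v[g])$.
\end{proof}

Since $\det m$ has no jump, $\det m=1$. Conjugating by $\sigma_3$ shows that $\cQ[-g]=-\cQ[g]$.

\subsection{Factorization}\label{sec:fact}

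Given a measurable set $S\subset\R$, put $\delta=\exp C(1_S\ln\kappa)$. Then $\delta_+=\kappa\delta_-$ on $S$ and $\delta_+=\delta_-$ off $S$. The functions $\delta^{\pm1}$ are uniformly bounded, because $\ln|\delta|$ is, up to sign, half the Poisson integral of $1_S\ln\kappa$. Let $\mathsf e_{12},\mathsf e_{21}$ be the matrix units and define
\begin{equation}\label{w}
\begin{aligned}
w_+&=g\delta^{-2}\mathsf e_{12},& w_-&=-\eps g^*\delta^2\mathsf e_{21}&&\text{off }S,\\
w_+&=-\eps g^*\kappa^{-1}\delta_+^2\mathsf e_{21},\quad& w_-&=g\kappa^{-1}\delta_-^{-2}\mathsf e_{12}\quad&&\text{on }S.
\end{aligned}
\end{equation}
Direct multiplication gives
\[
\tilde v:=\delta_-^{-\sigma_3}v\,\delta_+^{\sigma_3}=(I+w_-)(I+w_+).
\]
Thus $\tilde m=m\delta^{\sigma_3}$ has jump $\tilde v$, and $\|\tilde m_\pm-I\|_{L^2}\ls1$.

Consider pairs $X=(X_+,X_-)$ in $L^1\cap L^\infty$ whose entries vanish in the same positions as in \eqref{w}. For these we put
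\[
\hat X_\pm(y)=\int X_\pm e^{\pm iy\xi}d\xi\quad(y\ge0),\qquad
\cE(X)=\|P_-X_+\|_{L^2}+\|P_+X_-\|_{L^2}.
\]
By Plancherel's theorem, $\cE(X)$ is comparable to $\sum_\pm\|\hat X_\pm\|_{L^2(0,\infty)}$.

\begin{lem}\label{lem:fact}
\textup{(a)} For admissible $g$,
\[
\cQ[g]=\frac1{2\pi}\int(w_++w_-)_{12}\,d\xi+O(\cE(w)^2),\qquad
\cN[g]_{11}=-\frac1{2\pi}\int_S\ln\kappa\,d\xi+O(\cE(w)).
\]
\textup{(b)} Let $|g'|=|g|$, and let $w',\tilde m'$ be built from $g'$ with the same $S$. Then $2\pi(\cQ[g']-\cQ[g])=\cB(w'-w)$, where
\[
\cB(X)=\sum_\pm\int\big(\tilde m'_{\pm,11}\tilde m_{\pm,11}X_{\pm,12}-\tilde m'_{\pm,12}\tilde m_{\pm,12}X_{\pm,21}\big)d\xi .
\]
With $\cE_0=\cE(w)+\cE(w')$, this functional obeys the two bounds
\begin{align}
|\cB(X)|&\ls\sum_\pm|\hat X_\pm(0)|+\cE_0\,\cE(X)+\cE_0^2\|X\|_{L^\infty},\label{near}\\
|\cB(X)|&\ls\sum_\pm\|\hat X_\pm\|_{L^1(0,\infty)\cap L^\infty(0,\infty)} .\label{far}
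\end{align}
\end{lem}

\begin{proof}
Since $w_\pm^2=0$, there is a matrix function $\nu$ with $\tilde m_\pm=(I+\nu)(I\pm w_\pm)$. The functions
\[
D_\pm=\tilde m_\pm-I\mp P_\pm w_\pm=\nu(I\pm w_\pm)\pm P_\mp w_\pm
\]
belong to $\mathbb H^2_\pm$. Eliminating $\nu$ gives
\[
D_+=D_-\tilde v+(P_+w_-)\tilde v+P_-w_+ .
\]
Apply Lemma \ref{lem:line}(a) to $D_\pm\delta_\pm^{-\sigma_3}$. It follows that $D_\pm$ and $\nu$ are $O(\cE(w))$ in $L^2$. We note two consequences.
\begin{itemize}
\item[(i)] As $w_\pm$ is off-diagonal, $\tilde m_{\pm,11}-1=D_{\pm,11}$ has norm $O(\cE(w))$ in $\mathbb H^2_\pm$.
\item[(ii)] Where $w_\pm$ is a multiple of $\mathsf e_{12}$, we have $\tilde m_{\pm,11}=1+\nu_{11}$. Where it is a multiple of $\mathsf e_{21}$, we have $\tilde m_{\pm,12}=\nu_{12}$.
\end{itemize}
Computing $\lim y(\tilde m(iy)-I)$ from the jump of $\tilde m$, and also from $\tilde m=m\delta^{\sigma_3}$, we find
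\[
\int(I+\nu)(w_++w_-)\,d\xi=2\pi\cN[g]+\sigma_3\int_S\ln\kappa\,d\xi .
\]
The $11$ entry on the left is $\int\nu_{12}(w_++w_-)_{21}=O(\cE(w))$. By (ii), the $12$ entry is $\sum_\pm\int(1+D_{\pm,11})w_{\pm,12}$. The integral of a product of two functions in $\mathbb H^2_\pm$ vanishes, so $\int D_{\pm,11}w_{\pm,12}=\int D_{\pm,11}P_\mp w_{\pm,12}=O(\cE(w)^2)$. This proves (a).

For (b), let $G=\tilde m'\tilde m^{-1}$ and $X=w'-w$. Since $w'_\pm w_\pm=w_\pm w'_\pm=0$,
\[
G_+-G_-=(I+\nu')(X_++X_-)(I+\nu)^{-1}=\sum_\pm\tilde m'_\pm X_\pm\tilde m_\pm^{-1}.
\]
Because $\det\tilde m=1$, we have $G_\pm-I\in\mathbb H^1_\pm+\mathbb H^2_\pm$. Hence $G=I+C(G_+-G_-)$. The $12$ entry of $\lim y(G(iy)-I)$ gives the stated identity.

To obtain \eqref{near}, expand $\tilde m'_{\pm,11}\tilde m_{\pm,11}$ by (i), and use (ii) in the second term of $\cB$. For \eqref{far}, observe that $\tilde m'_{\pm,11}\tilde m_{\pm,11}-1$ and $\tilde m'_{\pm,12}\tilde m_{\pm,12}$ have norm $O(1)$ in $\mathbb H^1_\pm+\mathbb H^2_\pm$. They can therefore be written as $\int_0^\infty f(y)e^{\pm iy\xi}dy$ with $f$ of norm $O(1)$ in $L^\infty+L^2$. Parseval's formula gives \eqref{far}.
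\end{proof}

\subsection{Dependence on the dispersion relation}\label{sec:phase}

Call a smooth real function $\varphi$ \emph{regular} if
\[
\varphi'(0)=0,\qquad|\varphi''(\xi)-s(s-1)\xi^{s-2}|\le\tfrac12s(s-1)|\xi|^{s-2},\qquad|\varphi'''(\xi)|\ls|\xi|^{s-3}.
\]
This class is convex and contains $\xi^s$. For $t\ne0$ let $\Theta=x\xi+t\varphi(\xi)$ and
\[
\Lambda=\max\{|x/t|^{1/(s-1)},|t|^{-1/s}\},\qquad\Lambda_1=\min\{\Lambda,1\},\qquad
\Gamma=(|t|\Lambda^{s-2})^{-1/2}.
\]
Roughly, $\Lambda$ locates the stationary points of $\Theta$ and $\Gamma$ is the width of the stationary region. Neither depends on $\varphi$, and
\begin{equation}\label{Gamma}
\Gamma\le|t|^{-1/s},\qquad\Gamma\le|t|^{-1/2}\Lambda_1^{1-s/2}.
\end{equation}
Let $Z$ be the set of zeros of $\Theta'$, of which there are at most two. If there are none, let $Z=\{0\}$. Put $d(\xi)=\operatorname{dist}(\xi,Z)$.

Take $g=\gamma e^{i\Theta}$ and $S=\{\Theta'<0\}$. Up to complex conjugation, each entry of $\hat w_\pm(y)$ is one of the integrals
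\begin{equation}\label{I}
\cI_\pm[f](y)=\int_{\pm\Theta'>0}f\,e^{i(\Theta\pm y\xi)}d\xi .
\end{equation}
The amplitudes $f$, read off from \eqref{w}, satisfy for every $N$
\begin{equation}\label{amp}
|f^{(j)}|\ls(1+1/d)^j\jap\xi^{-N},\qquad j=0,1,2 .
\end{equation}
Indeed, $\ln\kappa$ is a Schwartz function and $\partial S\subset Z$. For any Schwartz function $F$ we have $|C_\pm(1_SF)|\ls1+\ln^+(1/d)$. The derivative of $C_\pm(1_SF)$ is $C_\pm(1_SF')$ plus bounded multiples of $(\xi-\xi_j)^{-1}$ with $\xi_j\in\partial S$. So $|(\ln\delta_\pm)^{(j)}|\ls(1+1/d)^j$ for $j=1,2$, and \eqref{amp} follows.

\begin{lem}\label{lem:phase}
Let $\gamma$ be an admissible Schwartz function, $\varphi$ regular and $g=\gamma e^{i\Theta}$.

\textup{(a)} $|\cQ[g]|\ls\Gamma$ and $\big|\cN[g]_{11}+\frac1{2\pi}\int_S\ln\kappa\,d\xi\big|\ls\Gamma^{1/2}$.

\textup{(b)} Fix $k\ge2$. Let $\beta$ be real, smooth and compactly supported, with $|\beta^{(j)}|\le B|t||\xi|^{s+k-j}$ for $j\le2$. Then
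\[
\Big|\frac{d}{d\tau}\cQ[ge^{i\tau\beta}]\Big|_{\tau=0}\ls B+B\,\Gamma|t|\Lambda_1^{s+k}.
\]
\end{lem}

\begin{proof}
By \eqref{amp} and Lemma \ref{lem:osc}(a), $|\hat w_\pm(0)|\ls\Gamma$ and $\cE(w)\ls\Gamma^{1/2}$. So (a) follows from Lemma \ref{lem:fact}(a).

For (b), use Lemma \ref{lem:fact}(b) with $g'=ge^{i\tau\beta}$, divide by $\tau$ and let $\tau\to0$. Then $\tilde m'_\pm-\tilde m_\pm\to0$ in $L^2$ by Lemma \ref{lem:line}(a), and $(w'-w)/\tau$ converges in $L^1\cap L^\infty$. The derivative is thus $\cB(X)/2\pi$, where $g'=g$ and $X$ has amplitudes $\pm i\beta f$. We split $X$ with the cutoff $\chi(\xi/\Lambda)$.

The amplitudes $\chi(\xi/\Lambda)\beta f$ satisfy the hypotheses of Lemma \ref{lem:osc}(a) with $A\ls B|t|\Lambda_1^{s+k}$. For $\Lambda>1$ this uses the decay in \eqref{amp}. Each term on the right of \eqref{near} is then $O(A\Gamma)$.

The remaining amplitudes $f_1$ are supported in $|\xi|\ge2\Lambda$. Since $|\varphi'|\ge|\xi|^{s-1}$, we have $Z\subset[-\Lambda,\Lambda]$, and on the support of $f_1$
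\[
|\Theta'|\ge\tfrac12|t||\xi|^{s-1},\qquad d\ge\tfrac12|\xi|,\qquad|\xi\Theta''|+|\xi^2\Theta'''|\ls|\Theta'| .
\]
Also $|f_1^{(j)}|\ls B|t||\xi|^{s+k-j}\jap\xi^{-N}$. Lemma \ref{lem:osc}(b) gives
\[
|\cI_\pm[f_1](y)|\ls B\int_{|\xi|\ge2\Lambda}\frac{|t||\xi|^{s+k-2}\jap\xi^{-N}}{(|t||\xi|^{s-1}+y)^2}\,d\xi .
\]
As $|t||\xi|^s\ge1$ in this region, the right side is at most $B\int|\xi|^k\jap\xi^{-N}d\xi$. Its integral over $y>0$ is at most $B\int|\xi|^{k-1}\jap\xi^{-N}d\xi$. By \eqref{far} this part contributes $O(B)$.
\end{proof}

\section{The sdAKNS system}

\subsection{The hierarchy and conservation laws}

Let $E$ be the shift in $n$, $\bar U=(Q_n,R_n)^T$ and $\mu_n=1-Q_nR_n$. The AL spectral problem is
\[
E\bar\Phi=\bar M\bar\Phi,\qquad\bar M=\mat{\lambda}{Q_n}{R_n}{1/\lambda}.
\]
We write $\bar K_s$ for the $s$-th sdAKNS flow of \cite{ZC,FQSZ}. The equation $\bar U_{\bar t}=\bar K_s$ is the zero curvature equation $\bar M_{\bar t}=(E\bar N_s)\bar M-\bar M\bar N_s$, where $\bar N_s$ is a Laurent polynomial in $\lambda$ normalized by
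\[
\bar N_s|_{\bar U=0}=
\begin{cases}
\frac12(\lambda-\lambda^{-1})^s\sigma_3,&s\text{ even},\\
\frac14(\lambda-\lambda^{-1})^{s-1}(\lambda^2-\lambda^{-2})\sigma_3,&s\text{ odd}.
\end{cases}
\]
Both $\bar K_s$ and $\bar N_s$ are polynomials in finitely many shifts of $\bar U$ \cite{GHMT}, and $\bar K_s$ vanishes at $\bar U=0$. The flow $(-i)^{s-1}\bar K_s$ preserves the reduction $R_n=\eps Q_n^*$ \cite[Sec.~3.3]{FQSZ}, which we impose from now on.

Put $z=\lambda^2=e^{i\theta}$. Then $(-i)^{s-1}\bar N_s|_{\bar U=0}=\frac i2\psi_s(\theta)\sigma_3$, where
\[
\psi_s=
\begin{cases}(2\sin\frac\theta2)^s,&s\text{ even},\\(2\sin\frac\theta2)^s\cos\frac\theta2,&s\text{ odd}.\end{cases}
\]
We have $\psi_s=\theta^s-c_s\theta^{s+2}+O(\theta^{s+4})$, with $c_s=s/24$ for even $s$ and $c_s=(s+3)/24$ for odd $s$. We study two lattices, listed with their dispersion relations $\psi$:
\begin{align}
\bar U_{\bar t}&=(-i)^{s-1}\bar K_s,&\psi&=\psi_s,\label{latI}\\
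\bar U_{\bar t}&=(-i)^{s-1}(\bar K_s-c_s\bar K_{s+2}),&\psi&=\psi_s+c_s\psi_{s+2}.\label{latII}
\end{align}
Thus $\psi=\theta^s+O(\theta^{s+k})$, with $k=2$ for \eqref{latI} and $k=4$ for \eqref{latII}. For $s=2$, \eqref{latI} is the AL equation $Q_{n,\bar t}=-i[\mu_n(Q_{n+1}+Q_{n-1})-2Q_n]$.

Both lattices are locally solvable in $\ell^1$. Since $\partial_{\bar t}\ln\det\bar M=(E-1)\operatorname{tr}\bar N$, the sum $\sum\ln\mu_n$ is conserved. So if $\sum|Q_n|^2=O(h)$ initially and $h$ is small, then
\begin{equation}\label{mass}
\sum_n|Q_n(\bar t)|^2=(1+O(h))\sum_n|Q_n(0)|^2 .
\end{equation}
In particular $Q_n$ stays bounded, its $\ell^1$ norm grows at most exponentially, and the solution is global.

The conserved density $\bar\rho^{(j)}$ of \cite{FQSZ} is the coefficient of $\zeta^j$ in $\ln(1+Q_n\sum_{i\ge1}\bar\Omega^{(i)}\zeta^i)$, where $\bar\Omega^{(1)}=R_{n-1}$ and
\begin{equation}\label{Omega}
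\bar\Omega^{(j+1)}=(E^{-1}-1)\bar\Omega^{(j)}-Q_{n-1}\sum_{i=1}^{j-1}\bar\Omega^{(i)}E^{-1}\bar\Omega^{(j-i)}-Q_{n-1}\sum_{i=1}^{j}\bar\Omega^{(i)}E^{-1}\bar\Omega^{(j+1-i)} .
\end{equation}

\subsection{Scattering data and the Riemann--Hilbert problem}\label{sec:drhp}

The scattering theory of the AL problem is standard \cite{APT}. We rederive what we need, because the normalization matters. Write $z=e^{ih\xi}$ with $\xi\in\T_h=[-\pi/h,\pi/h]$, and put $\bar\Phi_n=\lambda^{(n-1/2)\sigma_3}T_n$. Then
\[
T_{n+1}=(I+W_n)T_n,\qquad W_n=\mat{0}{Q_nz^{-n}}{R_nz^n}{0}.
\]
For the solution with $T_{-\infty}=I$ we write
\[
\cT_h=T_{+\infty}=\mat{a_h^*}{b_h}{\eps b_h^*}{a_h},\qquad\gamma_h=\frac{b_h}{a_h}.
\]
Expanding the product shows that $a_h=1+z\sum R_nQ_{n-1}+O(z^2)$ is analytic in $|z|<1$. The zero curvature equation gives $\partial_{\bar t}\cT_h=\frac i2\psi\,[\sigma_3,\cT_h]$. So $a_h$ is constant and $\gamma_h$ is multiplied by $e^{i\bar t\psi}$. From now on $\gamma_h$ denotes the initial value.

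Assume that $a_h\ne0$ for $|z|\le1$. Let $\Pi_n=\prod_{j\ge n}\mu_j$ and
\[
T_n^+=T_n\cT_h^{-1}=\Pi_n^{-1}(I-W_n)(I-W_{n+1})\cdots .
\]
With a second subscript denoting a column, define
\[
Y_+=z^{n\sigma_3/2}\big(T^+_{n,1},\,T_{n,2}/a_h\big)z^{-n\sigma_3/2},\qquad
Y_-=z^{n\sigma_3/2}\big(T_{n,1}/a_h^*,\,T^+_{n,2}\big)z^{-n\sigma_3/2}.
\]
The relation $T_n=T_n^+\cT_h$ gives
\[
Y_+=Y_-v[g_h],\qquad g_h=\gamma_h\,e^{i(nh\xi+\bar t\psi(h\xi))}.
\]
The product expansions show that $Y_+$ is analytic inside the unit circle and $Y_-$ outside it, with
\[
Y(0)=\mat{1/\Pi_n}{0}{-R_n/\Pi_n}{1},\qquad Y(\infty)=\mat{1}{-Q_n/\Pi_n}{0}{1/\Pi_n}.
\]
Hence $Q_n=(Y(\infty)^{-1}Y(0))_{12}$ and $\det Y(0)=\det Y(\infty)$.

These two relations survive left multiplication by a constant invertible matrix. We choose the symmetric normalization
\[
\check Y=2(Y(0)+Y(\infty))^{-1}Y ,
\]
which is possible because $\det(Y(0)+Y(\infty))=\Pi_n^{-2}((1+\Pi_n)^2-Q_nR_n)>0$. Let $J=\check Y_+-\check Y_-=\sum_jJ_jz^j$. Then $\check Y_\pm=I+C^h_\pm J$, where
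\[
C^h_\pm J=\pm\Big(\frac{J_0}2+\sum_{\pm j>0}J_jz^j\Big)
=\pm\frac J2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\T_h}\frac h2\cot\frac{h(\zeta-\xi)}2\,J(\zeta)\,d\zeta .
\]
The jump relation becomes
\begin{equation}\label{Jeq}
J=(I+C^h_-J)(v[g_h]-I).
\end{equation}
Put $\cN^h=J_0/h=\frac1{2\pi}\int_{\T_h}J\,d\xi$. Then $\check Y(0)=I+\frac h2\cN^h$ and $\check Y(\infty)=I-\frac h2\cN^h$. Equality of the determinants forces $\operatorname{tr}\cN^h=0$, and we arrive at the exact formula
\begin{equation}\label{Qn}
\frac{Q_n}h=\frac{\cN^h_{12}}{1+\frac{h^2}4\det\cN^h}.
\end{equation}

\begin{lem}\label{lem:circle}
Let $g_h$, extended by zero, be admissible. If $J-(C^h_-J)(v[g_h]-I)=F$ in $L^2(\T_h)$, then
\[
\|J\|_{L^2}+\|C^h_-J\|_{L^2}\ls\|F\|_{L^2},
\]
uniformly in $h$. Consequently $\cN^h$ is bounded, and is Lipschitz in $g_h$ for the norm of $L^1\cap L^\infty$, uniformly in $h$.
\end{lem}

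\begin{proof}
The functions $D_\pm=C^h_\pm J$ satisfy $D_+=D_-v+F$. They share only the constant Fourier mode, where they have opposite signs. So $\langle D_+,D_-\rangle\le0$, and
\[
\|D_-\|_{L^2}^2\ls\operatorname{Re}\langle D_-v,D_-\rangle\le\|F\|_{L^2}\|D_-\|_{L^2}.
\]
This proves the estimate. Apply it to \eqref{Jeq}, and to the difference of two such equations. Integrating \eqref{Jeq} then gives the last assertions.
\end{proof}

\section{Continuum limits}

\subsection{Plan}

We follow the scaling of \cite{ZC,FQSZ}.
\begin{itemize}
\item The lattice data are $Q_n(0)=hq_0(nh)$ and $R_n(0)=\eps Q_n(0)^*$.
\item The variables are related by $x=nh$, $t=h^s\bar t$ and $\lambda=e^{h\eta}$.
\item Except in Sec.~\ref{sec:red}, $q_0$ is a soliton-free Schwartz function.
\item The spacing $h$ is smaller than a constant depending on $q_0$ and $s$.
\end{itemize}
We estimate the error \eqref{err} in three steps. We compare the scattering data, replace the lattice by a continuous problem with a modified dispersion relation, and then deform that relation into $\xi^s$.

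\subsection{Scattering data}

\begin{lem}\label{lem:data}
We have $\sup_{\T_h}|a_h-a|\to0$ as $h\to0$. For small $h$, the function $a_h$ has no zeros in $|z|\le1$, and for every $N$
\[
|\gamma_h(\xi)-\gamma(\xi)|\ls h^2\jap\xi^{-N},\qquad\xi\in\T_h .
\]
\end{lem}

\begin{proof}
At first let $q,r$ be independent functions, with $u=(q,r)^T$ in a bounded subset of $W^{2,1}$. Put $\vartheta=\prod(1+\frac12Q_nR_n)=1+O(h)$ and $G[u]=\vartheta\cT_h-\cT$.

Consider the cell of length $h$ centred at $nh$, and note that $W_n=hW(nh)$ and $W_n^2=Q_nR_nI$. Both the propagator of $T_x=WT$ across the cell and the matrix $(1+\frac12Q_nR_n)(I+W_n)$ equal
\[
I+W_n+\tfrac12W_n^2+O\Big(h^2\jap\xi^2\int_{\rm cell}(|u|+|u'|+|u''|)\,dx\Big).
\]
For the propagator this follows from its Neumann series and the midpoint rule. All partial products are bounded, so telescoping gives $|G[u]|\ls h^2\jap\xi^2$.

The map $G$ is holomorphic on $W^{2,1}$. By Cauchy's estimates its derivatives obey the same bound. For Schwartz $u$, the translates $u_y=u(\cdot+y)$ depend smoothly on $y$ in $W^{2,1}$. Hence $|\partial_y^NG[u_y]|\ls h^2\jap\xi^2$. Moreover $G[u_{jh}]_{12}=z^jG[u]_{12}$ for integers $j$. Taking the $N$-th difference in $j$ gives
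\[
|z-1|^N|G[u]_{12}|\ls h^{N+2}\jap\xi^2 .
\]
Since $|z-1|\gtrsim h|\xi|$ on $\T_h$, we obtain for every $N$
\begin{equation}\label{ab}
|\vartheta b_h-b|\ls h^2\jap\xi^{-N},\qquad|\vartheta a_h-a|\ls h^2\jap\xi^2 .
\end{equation}

For large $\xi$ we need another bound on $a_h$. Let $(B_n,A_n)^T$ be the second column of $T_n$, so that
\[
B_n=\sum_{j<n}hq(jh)A_jz^{-j},\qquad A_{n+1}-A_n=R_nz^nB_n .
\]
The sequence $q(jh)A_j$ has bounded variation, uniformly in $h$ and $\xi$. Summation by parts gives $|B_n|\ls h/|z-1|\ls1/|\xi|$, and so $|a_h-1|\ls1/|\xi|$. Together with \eqref{ab} and $a(\pm\infty)=1$, this shows $\sup_{\T_h}|a_h-a|\to0$.

Now $|a|$ is bounded below, and $\arg a$ has zero increment along $\R$. So for small $h$, $|a_h|$ is bounded below on the unit circle and $a_h$ has winding number zero. Hence it has no zeros in the disc. The estimate for $\gamma_h$ follows from \eqref{ab} and the rapid decay of $b$.
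\end{proof}

In particular Sec.~\ref{sec:drhp} applies, $g_h$ is admissible, and $|g_h|\ls\jap\xi^{-N}$.

\subsection{The modified dispersion relation}

For a small fixed $\theta_0>0$ define
\[
\varphi_h(\xi)=\xi^s+\chi(h\xi/\theta_0)\big(h^{-s}\psi(h\xi)-\xi^s\big).
\]
Since $\psi=\theta^s+O(\theta^{s+k})$, we can choose $\theta_0$ so that $\varphi_h$ is regular for all $h$. Moreover
\begin{equation}\label{beta}
|(\varphi_h-\xi^s)^{(j)}|\ls h^k|\xi|^{s+k-j},\qquad j\le2 .
\end{equation}
Put $g=\gamma e^{i(nh\xi+t\varphi_h)}$ and $\T'=[-\pi/(2h),\pi/(2h)]$. The phases of $g$ and $g_h$ coincide for $|\xi|\le2\theta_0/h$, and both amplitudes decay rapidly. So Lemma \ref{lem:data} gives, for all $n$ and $t$,
\begin{equation}\label{gg}
\|1_{\T'}g_h-g\|_{L^1\cap L^\infty}\ls h^2 .
\end{equation}

By \eqref{Jeq} and Lemma \ref{lem:circle}, $\|\jap\xi^NJ\|_{L^1\cap L^2}\ls1$. Hence $J'=1_{\T'}J$ satisfies $\|J-J'\|_{L^1\cap L^2}\ls h^2$. We use $\hat m_\pm=I+C_\pm J'$ as an approximate solution on the line. By \eqref{Jeq} its residual is
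\[
F=\hat m_+-\hat m_-v[1_{\T'}g_h]=1_{\T'}\big[(C^h_--C_-)J'+C^h_-(J-J')\big](v[g_h]-I).
\]
For $\zeta,\xi\in\T'$ we have
\[
\Big|\frac h2\cot\frac{h(\zeta-\xi)}2-\frac1{\zeta-\xi}\Big|\ls h^2|\zeta-\xi| .
\]
So the first term in the square brackets is $O(h^2\jap\xi)$. The second is $O(h^2)$ in $L^2$. Thus $\|F\|_{L^1\cap L^2}\ls h^2$. Lemma \ref{lem:line}(b),(c) and \eqref{gg} yield $\cN^h=\cN[g]+O(h^2)$. With \eqref{Qn} we obtain the following.

\begin{prop}\label{prop:mod}
For either lattice, and for all $n\in\mathbb Z$ and $t\in\R$,
\[
\big|h^{-1}Q_n(h^{-s}t)-\cQ[\gamma e^{i(nh\xi+t\varphi_h)}]\big|\ls h^2 .
\]
\end{prop}

So any growth of the error beyond order $h^2$ comes from the dispersion relation.

\subsection{Hierarchy: Uniform error bounds}

Let $t\ne0$ and $x=nh$. For $0\le\tau\le1$ the function $\varphi^\tau=\xi^s+\tau(\varphi_h-\xi^s)$ is regular. Put $F(\tau)=\cQ[\gamma e^{i(x\xi+t\varphi^\tau)}]$. By \eqref{ist} and Proposition \ref{prop:mod},
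\[
\Delta_n(t)=F(1)-F(0)+O(h^2).
\]
Lemma \ref{lem:phase}(a) gives $|F(\tau)|\ls\Gamma$. By \eqref{beta}, Lemma \ref{lem:phase}(b) applies at each $\tau$ with $\beta=t(\varphi_h-\xi^s)$ and $B\ls h^k$. It gives $|F'(\tau)|\ls h^k+\Gamma h^k|t|\Lambda_1^{s+k}$. Therefore
\[
|\Delta_n(t)|\ls h^2+\Gamma\min\{1,\,h^k|t|\Lambda_1^{s+k}\}.
\]
The minimum is at most its second argument, and also at most the square root of that argument. Using the second inequality in \eqref{Gamma}, we find
\[
|\Delta_n(t)|\ls h^2+\min\big\{h^k|t|^{1/2}\Lambda_1^{1+k+s/2},\ h^{k/2}\Lambda_1^{1+k/2}\big\}.
\]
Taking $k=2$ and $k=4$ proves our first main result.

\begin{thm}\label{thm:upper}
Let $s\ge2$, $\eps=\pm1$, and let $q_0$ be a soliton-free Schwartz function. For all small $h$, all $n\in\mathbb Z$ and all $t\ne0$, the sdAKNS flow \eqref{latI} satisfies
\[
|\Delta_n(t)|\ls h^2+\min\big\{h^2|t|^{1/2}\Lambda_1^{3+s/2},\ h\Lambda_1^2\big\}\ls\min\{h^2\jap t^{1/2},\,h\},
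\]
where $\Lambda_1\le1$ is evaluated at $x=nh$. The corrected flow \eqref{latII} satisfies
\[
\sup_{n\in\mathbb Z,\ t\in\R}|\Delta_n(t)|\ls h^2 .
\]
\end{thm}

In particular, the error of \eqref{latI} is $O(h^2)$ for all times in the region $|nh|\le\jap t^{7/(s+6)}$.

\subsection{Hierarchy: Sharpness}

Here we consider \eqref{latI}. For every interval $\cC$, the $H^1$ bound on $q$ gives
\begin{equation}\label{riem}
h\sum_{nh\in\cC}|q(nh,t)|^2=\int_\cC|q(x,t)|^2dx+O(h).
\end{equation}
With \eqref{mass} this shows $\|\Delta(t)\|_2\ls1$. Interpolation with Theorem \ref{thm:upper} gives $\|\Delta(t)\|_p\ls h^{1-2/p}$ for $2\le p\le\infty$.

For the lower bound we find a region in which the two solutions have opposite signs.

\begin{lem}\label{lem:lower}
If $q_0\ne0$, there is $\tau_0>0$ such that $\|\Delta(\tau_0h^{-2})\|_p\gtrsim h^{1-2/p}$ for $2\le p\le\infty$.
\end{lem}

\begin{proof}
Choose $\xi_1\ne0$ with $\gamma(\xi_1)\ne0$, and put
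\[
\tau_0=\frac{\pi}{c_s|\xi_1|^{s+2}},\qquad t=\tau_0h^{-2},\qquad\beta=-c_s\tau_0\xi^{s+2}.
\]
Then $e^{i\beta}=-1$ at both $\xi_1$ and $-\xi_1$. For $|\xi|\le2\theta_0/h$ we have $t\varphi_h=t\xi^s+\beta+O(h^2|\xi|^{s+4})$. Let
\[
\Theta=x\xi+t\xi^s,\qquad g'=\gamma e^{i(\Theta+\beta)},\qquad g=-\gamma e^{i\Theta}.
\]
Then $\cQ[g]=-q(x,t)$. At $x=nh$, Proposition \ref{prop:mod} and Lemma \ref{lem:line}(c) give $Q_n/h=\cQ[g']+O(h^2)$.

For small $\alpha>0$ consider the interval
\[
\cC=\{-st\zeta^{s-1}:|\zeta-\xi_1|\le\alpha\},
\]
whose length is comparable to $\alpha h^{-2}$. Constants below are independent of $\alpha$ unless marked. For $x\in\cC$, the width $\Gamma$ is comparable to $h$, and the zeros of $\Theta'$ lie within $\alpha$ of $\{\pm\xi_1\}$.

Apply Lemma \ref{lem:fact}(b) with $S=\{\Theta'<0\}$. Lemma \ref{lem:osc}(a) gives $\cE_0\ls h^{1/2}$, since the factor $e^{\pm i\beta}$ can be absorbed into the amplitudes. The amplitudes of $w'-w$ are $(1+e^{\pm i\beta})f$, with $f$ as in \eqref{amp}. Split them with the cutoff $\chi((\xi-\xi_1)/\alpha)+\chi((\xi+\xi_1)/\alpha)$.

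The part near $\pm\xi_1$ satisfies Lemma \ref{lem:osc}(a) with $A\ls\alpha$. By \eqref{near} it contributes $O(\alpha h)$. On the support of the other part, $|\Theta'|\ge c_\alpha t$ and $d\ge\alpha$. There Lemma \ref{lem:osc}(b) bounds the integrals \eqref{I} by $C_\alpha(t+y)^{-2}$, so by \eqref{far} the contribution is at most $C_\alpha h^2$. Hence
\begin{equation}\label{opp}
|\Delta_n(t)+2q(nh,t)|\le C\alpha h+C_\alpha h^2,\qquad nh\in\cC .
\end{equation}

Next we bound the mass in $\cC$ from below. The sets $S$ at the two endpoints of $\cC$ are nested, and their difference contains $(\xi_1-\alpha,\xi_1+\alpha)$. The function $\ln\kappa$ has constant sign and does not vanish at $\xi_1$. So \eqref{ist} and Lemma \ref{lem:phase}(a) give
\[
\int_\cC|q|^2dx\ge c\alpha-Ch^{1/2}.
\]
By \eqref{riem} and \eqref{opp}, the norm $\|\Delta(t)\|_2$ restricted to $\cC$ is at least $c\alpha^{1/2}-C\alpha^{3/2}-o(1)$ as $h\to0$. Fix $\alpha$ so that $c\alpha^{1/2}>2C\alpha^{3/2}$. Since $|\cC|\ls h^{-2}$, H\"older's inequality completes the proof.
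\end{proof}

It remains to show that the $\ell^2$ limit does hold on every shorter time scale. Given $\alpha>0$, there is $V\ge1$ such that
\begin{equation}\label{tight}
\int_{|x|>V\jap t}|q(x,t)|^2dx\le\alpha\qquad\text{for all }t .
\end{equation}
Indeed, the set $\{s|\xi|^{s-1}\ge V\}$ contains $S$ when $x\ge V|t|$, and contains $\R\setminus S$ when $x\le-V|t|$. By \eqref{ist}, \eqref{Gamma} and Lemma \ref{lem:phase}(a), the left side of \eqref{tight} is at most
\[
\frac1\pi\int_{s|\xi|^{s-1}\ge V}|\ln\kappa|\,d\xi+C|t|^{-1/(2s)} .
\]
This settles large $|t|$. Bounded $t$ is covered by the continuity of $q$ in $L^2$.

Let $|t|\le t_h$ with $h^2t_h\to0$. By Theorem \ref{thm:upper}, the part of $\|\Delta(t)\|_2$ coming from $|nh|\le V\jap t$ is $O(V^{1/2}h^2\jap t)=o(1)$. By \eqref{mass} and \eqref{riem}, the sequences $Q_n/h$ and $q(nh,t)$ both have total mass $\|q_0\|_{L^2}^2+o(1)$. So each has mass at most $\alpha+o(1)$ outside this region. As $\alpha$ is arbitrary, $\|\Delta(t)\|_2\to0$ uniformly for $|t|\le t_h$. We have proved our second main result.

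\begin{thm}\label{thm:sharp}
Let $s\ge2$, $\eps=\pm1$, and let $q_0\ne0$ be a soliton-free Schwartz function. For the sdAKNS flow \eqref{latI} and all small $h$,
\[
h^{1-2/p}\ls\sup_{t\in\R}\|\Delta(t)\|_p\ls h^{1-2/p},\qquad2\le p\le\infty .
\]
If $h^2t_h\to0$, then $\sup_{|t|\le t_h}\|\Delta(t)\|_2\to0$. On the other hand, there is $\tau_0>0$ with $\|\Delta(\tau_0h^{-2})\|_2\gtrsim1$.
\end{thm}

\subsection{Conservation laws}

Let $\nabla=(E-1)/h$. Since $|z-1|/h\le|\xi|$, each $\nabla^j(v[g_h]-I)$ is bounded in $L^1\cap L^\infty$, uniformly in $h,n,t$. Apply $\nabla^j$ to \eqref{Jeq} and use the discrete product rule. By induction on $j$, Lemma \ref{lem:circle} bounds $\nabla^jJ$ and $C^h_-\nabla^jJ$ in $L^2$. Integrating \eqref{Jeq} then bounds $\nabla^j\cN^h$, and \eqref{Qn} bounds $\nabla^j(Q_n/h)$. The same induction with $\partial_x$ and Lemma \ref{lem:line}(a) bounds $\partial_x^jq$ uniformly in $x,t$.

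For a bounded sequence $f$ and every integer $l\ge1$, comparing $\nabla f_n$ with $(f_{n+l}-f_n)/(lh)$ gives
\[
\|\nabla f\|_\infty\le\frac{2\|f\|_\infty}{lh}+(l-1)h\|\nabla^2f\|_\infty .
\]
Optimizing in $l$ and iterating yields the Landau--Kolmogorov inequality
\[
\|\nabla^jf\|_\infty\ls\|f\|_\infty^{1-j/N}\|\nabla^Nf\|_\infty^{j/N},\qquad 0<j<N .
\]
Take $f=\Delta(t)$ with $N$ large, and use Theorem \ref{thm:upper}. For any $\alpha>0$, each fixed shift of $\nabla^j(Q_n/h)$ then equals $\partial_x^jq(nh,t)+O(h^{1-\alpha})$. For \eqref{latII} the error is $O(h)$.

By induction in \eqref{Omega}, $h^{-j}\bar\Omega^{(j)}$ is a polynomial in $h$ and in such shifted difference quotients and their conjugates. If we set $h=0$, drop the shifts and replace $\nabla$ by $\partial_x$, then \eqref{Omega} becomes \eqref{omega}. Finally $\bar\rho^{(j)}=Q_n\bar\Omega^{(j)}+O(h^{j+2})$. This gives the following.

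\begin{prop}
Under the hypotheses of Theorem \ref{thm:upper}, for every $j\ge1$ and $\alpha>0$, the flow \eqref{latI} satisfies
\[
\sup_{n\in\mathbb Z,\ t\in\R}\big|h^{-j-1}\bar\rho^{(j)}(n,h^{-s}t)-\rho^{(j)}(nh,t)\big|\le C_{j,\alpha}\,h^{1-\alpha}.
\]
For \eqref{latII} the bound is $C_jh$.
\end{prop}

\subsection{Reductions and rougher data}\label{sec:red}

For odd $s$ and real $q_0$, both solutions remain real. So the results above include the limit of the semi-discrete mKdV hierarchy of \cite{FQSZ} to the mKdV hierarchy.

Now let $q_0\in W^{1,1}\cap H^1$ be soliton-free. Choose Schwartz functions $q_0^l\to q_0$ in this space, and mark their scattering data and solutions by $l$. On bounded sets, $\cT$ and $\cT_h$ are Lipschitz in the $L^1$ and $\ell^1$ norms of the potential, uniformly in $\xi$. Also $h\sum|f(nh)|\ls\|f\|_{W^{1,1}}$.

Hence $q_0^l$ is soliton-free for large $l$. By Lemma \ref{lem:data} and Rouch\'e's theorem, for $h\le h_l$ both $a_h$ and $a_h^l$ have no zeros in the closed disc and are bounded below on the circle. Moreover
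\begin{equation}\label{unif}
\|\gamma-\gamma^l\|_{L^\infty}+\|\gamma_h-\gamma_h^l\|_{L^\infty}\ls\|q_0-q_0^l\|_{W^{1,1}},
\end{equation}
with constants independent of $l$ and $h$.

Put $\kappa_h=1-\eps|\gamma_h|^2$. Then $|a_h|^2\kappa_h=\prod\mu_n$ and $\ln a_h=z\sum R_nQ_{n-1}+O(z^2)$. Therefore, at time zero,
\begin{align*}
\frac1{2\pi}\int_{-\pi}^\pi(2-2\cos\theta)\ln\kappa_h\,d\theta
&=2\sum\ln\mu_n+2\operatorname{Re}\sum R_nQ_{n-1}\\
&=-\eps\sum|Q_n-Q_{n-1}|^2+O\Big(\sum|Q_n|^4\Big)=O(h^3).
\end{align*}
So $\int_{\T_h}\xi^2|\gamma_h|^2d\xi\ls1$, and the same holds for $\gamma_h^l$. By Fatou's lemma it holds for $\gamma^l$ and then for $\gamma$.

With \eqref{unif}, this shows that $\gamma-\gamma^l$ and $\gamma_h-\gamma_h^l$ tend to zero in $L^1\cap L^\infty$ as $l\to\infty$, uniformly for $h\le h_l$. By Lemmas \ref{lem:line}(c) and \ref{lem:circle} and by \eqref{Qn}, so do $q-q^l$ and $(Q_n-Q_n^l)/h$, uniformly in space and time. Applying Theorem \ref{thm:upper} to $q_0^l$, we conclude as follows.

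\begin{prop}
Let $q_0\in W^{1,1}\cap H^1$ be soliton-free, and put $q=\cQ[\gamma e^{i(x\xi+t\xi^s)}]$. Then $q$ is the uniform limit on $\R^2$ of Schwartz solutions of \eqref{akns} whose data tend to $q_0$ in $W^{1,1}\cap H^1$. For both lattices, $\sup_{n,t}|\Delta_n(t)|\to0$ as $h\to0$.
\end{prop}

\section{Conclusions}

We have turned the formal continuum limit of \cite{ZC,FQSZ} into estimates for solutions and conserved densities that hold for all times. For every flow of order $s\ge2$, the uniform error is exactly of order $h$. The loss from $h^2$ to $h$ comes from the dispersion relation alone, and one higher flow of the same hierarchy removes it.

Some restriction on solitons is to be expected. For $s=2$ and $\eps=-1$ there are the exact solutions
\[
q=e^{-it}\operatorname{sech}x,\qquad
Q_n=\sinh h\,\operatorname{sech}(nh)\,e^{-it(2\cosh h-2)/h^2}.
\]
Initially $Q_n/h$ and $q(nh)$ agree up to a factor $1+O(h^2)$. Their frequencies differ by about $h^2/12$, so they have opposite signs at a time near $12\pi h^{-2}$, and neither decays.

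We have not treated data with solitons or the KdV reduction $r=-1$. Our data are also more regular and more localized than those allowed on bounded time intervals in \cite{KOVW1,KOVW2}.

\appendix

\section{Oscillatory integrals}

We use the notation of Sec.~\ref{sec:phase}, with $\varphi$ regular.

\begin{lem}\label{lem:osc}
\textup{(a)} Let $f$ be integrable and $C^1$ off $Z$. Suppose $|f|\le A$ and $|f'|\le A(f_0+1/d)$, where $\|f_0\|_{L^1}\le1$. Then
\[
|\cI_\pm[f](0)|\ls A\Gamma,\qquad\|\cI_\pm[f]\|_{L^2(0,\infty)}\ls A\Gamma^{1/2}.
\]
\textup{(b)} Let $f\in C^2$ vanish near $Z$ and decay rapidly together with its first two derivatives. Then, with $U=|\Theta'|+y$,
\[
|\cI_\pm[f](y)|\ls\int\Big(\frac{|f''|}{U^2}+\frac{|f'\Theta''|+|f\Theta'''|}{U^3}+\frac{|f||\Theta''|^2}{U^4}\Big)d\xi .
\]
\end{lem}

\begin{proof}
On $\{\pm\Theta'>0\}$ the derivative of the phase is $\pm U$. Two integrations by parts give (b).

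For (a) we first show that
\begin{equation}\label{key}
|\Theta'(\xi)|\gtrsim d(\xi)/\Gamma^2\qquad\text{whenever }d(\xi)\ge\Gamma .
\end{equation}
Put $\xi_0=|x/t|^{1/(s-1)}$. Either $\Lambda=\xi_0$ or $\Lambda=|t|^{-1/s}=\Gamma$. In both cases $d\ge\Gamma$ implies $\max\{\xi_0,d\}\ge\Lambda$.

If $\Theta'$ has no zero, then $s$ is odd, $x/t>0$ and $d=|\xi|$. Hence
\[
|\Theta'|\gtrsim|t|(\xi_0+d)^{s-1}\ge|t|\Lambda^{s-2}d .
\]
Otherwise let $\xi_1$ be a zero, chosen on the same closed half-line as $\xi$ when $s$ is odd. Then $|\xi_1|$ is comparable to $\xi_0$, and $\varphi''$ does not change sign between $\xi_1$ and $\xi$. So
\[
|\Theta'(\xi)|=|t|\Big|\int_{\xi_1}^\xi\varphi''\Big|\gtrsim|t|\,|\xi-\xi_1|\max\{|\xi|,|\xi_1|\}^{s-2}\gtrsim|t|\Lambda^{s-2}d .
\]
This proves \eqref{key}.

The set $\{d<\Gamma\}$ has measure at most $4\Gamma$. It contributes $O(A\Gamma)$ at $y=0$, and $O(A\Gamma^{1/2})$ in $L^2$ by Plancherel's theorem. The rest of $\{\pm\Theta'>0\}$ consists of a bounded number of intervals on which $\Theta'$ is monotone and $U\gtrsim\Gamma^{-1}+y$. One integration by parts bounds its contribution by a constant times
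\[
\frac{A}{\Gamma^{-1}+y}+A\int_{d\ge\Gamma}\frac{d\xi}{d(\xi)\,\big(d(\xi)\Gamma^{-2}+y\big)} .
\]
Here the first term accounts for the boundary values, for $f_0$, and for the variation of $1/U$. At $y=0$ both terms are $O(A\Gamma)$. By Minkowski's inequality, their norms in $L^2(0,\infty)$ are at most
\[
A\Gamma^{1/2}+A\Gamma\int_{d\ge\Gamma}d(\xi)^{-3/2}d\xi\ls A\Gamma^{1/2}.\qedhere
\]
\end{proof}

\end{document}
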